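\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\cool}{\overline{\mathbb{Q}}_\ell}
\newcommand{\obF}{\overline{\mathbb{F}}_q}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
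\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pro-unipotent Deligne--Lusztig schemes via convolution]{The cohomology of pro-unipotent Deligne--Lusztig schemes via convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Nie on the closed Drinfeld stratum of a $p$-adic Deligne--Lusztig scheme of Coxeter type: each torus weight space of its homology lies in a single degree, these spaces are distinct irreducible representations, and the finite level quotients are maximal varieties. The proof is a calculation with convolutions of sheaves on a unipotent group, which reduces to one identity in $\SL_2$. It needs no assumption on the residue characteristic. It gives concentration, irreducibility and purity for every unramified elliptic torus and every Borel subgroup containing it.
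\end{abstract}
\maketitle

\section{Introduction}

Fix a non-archimedean local field $k$, whose residue field $\BF_q$ has characteristic $p$, and a prime $\ell\neq p$. We write $\breve k$ for the completed maximal unramified extension, $\CO_k\subseteq\CO$ for the rings of integers and $F$ for the Frobenius of $\breve k/k$. Consider a connected reductive $k$-group $G$ and an elliptic maximal $k$-torus $T\subseteq G$ which splits over $\breve k$. Let $U,\overline U$ be the unipotent radicals of two opposite Borel subgroups of $G_{\breve k}$ containing $T$, and let $N\geq1$ be minimal with $F^NU=U$.

The torus $T$ determines a point $\bx$ of the reduced building of $G$. Let $\CG^+$ be the pro-unipotent radical of the parahoric group at $\bx$, and let $\CT^+\subseteq\CG^+$ be the corresponding subgroup of $T$. The group $\CG^+(\CO_k)\times\CT^+(\CO_k)$ acts by left and right multiplication on the perfect scheme
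\[
Y=\{g\in\CG^+(\CO)\colon g^{-1}F(g)\in\overline U\cap FU\},
\]
which is defined over $\BF_{q^N}$. When $(T,U)$ is a Coxeter pair (see \S\ref{sec:Coxeter}), finitely many copies of $Y$ make up the closed Drinfeld stratum of the associated Deligne--Lusztig scheme. The scheme $Y$ is the inverse limit of its Moy--Prasad quotients $Y_r$, and its homology is the inverse limit of theirs (see \S\ref{sec:homology}). We prove the main theorem of Ivanov and Nie \cite[Theorem 1.1]{IN24} in the following stronger form.

\begin{theorem}\label{thm:intro}
Let $p$ and $U$ be arbitrary, and let $\chi\colon\CT^+(\CO_k)\to\cool^\times$ be a smooth character.
\begin{itemize}
\item[(1)] There is exactly one integer $s_\chi\geq0$ with $H_{s_\chi}(Y,\cool)[\chi]\neq0$.
\item[(2)] On this space $F^N$ is a scalar, all of whose complex absolute values are $q^{s_\chi N/2}$. If $(T,U)$ is a Coxeter pair and all $F$-orbits of roots have length $N$, then the scalar is $(-1)^{s_\chi}q^{s_\chi N/2}$, and every $Y_r$ is a maximal variety over $\BF_{q^N}$.
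\item[(3)] The smooth $\CG^+(\CO_k)$-representation $H_{s_\chi}(Y,\cool)[\chi]$ is irreducible, and its isomorphism class determines $\chi$.
\end{itemize}
\end{theorem}

The condition on orbit lengths in (2) is also in force in \cite{IN24}: it is stated for Coxeter pairs in \S2.5 there and assumed throughout \S5. It holds for every Coxeter pair if the adjoint group of $G$ is $k$-simple. Proposition \ref{prop:product} gives the scalar for all remaining Coxeter pairs. For these the sign can be different, as Example \ref{ex:sign} shows.

The proof also yields \cite[Corollary 1.3]{IN24} for all $p$.

\begin{corollary}\label{cor:dim}
For a Coxeter pair as in Theorem \ref{thm:intro}(2), the space $H_{s_\chi}(Y,\cool)[\chi]$ has dimension $q^{s_\chi N/2}$.
\end{corollary}

The value of $s_\chi$ plays no role in the argument. We compute it afterwards, in Proposition \ref{prop:degree}.

\smallskip

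Results of this kind go back to Boyarchenko--Weinstein \cite{BW16} and Boyarchenko \cite{Boy12}. Division algebras were treated by Chan \cite{Cha20}, and inner forms of $\GL_n$ by Chan--Ivanov \cite{CI21}. In \cite{IN24}, parts (1) and (2) are proved for Coxeter pairs under a condition on $p$. The proof is an induction along the Howe factorization of $\chi$, in which commutator computations with affine root subgroups lead to the cohomology of a Hermitian curve. Part (3) then needs a separate inner product computation. The sequel \cite[\S1, \S7]{IN25} extends this strategy to elliptic tori. It obtains (1), and the scalar in (2) up to sign, when $p$ is not a torsion prime, and (3) when $U$ is convex. More recently, Takaya \cite{Tak26} has treated generic characters for all $p$ by means of Heisenberg group schemes. For all $p$ and convex $U$, Liu--Nie--Yu \cite{LNY26} reduce the cohomology of the parahoric variety to a subgroup of Yu type, and compute intertwining numbers of Euler characteristics. Modular coefficients and the exact scalar for non-Coxeter pairs, which are studied in \cite{IN25}, are not considered here.

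\smallskip

Our proof attaches no filtration, Levi subgroup or Heisenberg group to $\chi$, and it gives (1) and (3) at the same time. Let $\BG=\BU\BT\overline\BU$ be a Moy--Prasad quotient of $\CG^+$. The Lang covering turns the $\chi$-part of the cohomology of $Y_r$ into a complex $\CM$ on $\BG$, with one direct summand for each irreducible constituent in each degree. Average $\CM$ over $\BU$ on the left and over $\overline\BU$ on the right. We show two things.
\begin{itemize}
\item The result is a shifted local system of rank one (Proposition \ref{prop:rank_one}). This reduces to an identity in $\SL_2$.
\item No summand of $\CM$ is killed (Proposition \ref{prop:nonzero}). Otherwise a non-zero class function on the finite group $\BG^F$ would be nilpotent.
\end{itemize}
Hence $\CM$ has only one summand. The first statement also forces purity, and a fixed point count gives the sign.

\smallskip

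Several ingredients are borrowed. Convolution with multiplicative local systems on subgroups is the basic tool of Boyarchenko--Drinfeld \cite{Boy10,BD14}. The description of Deligne--Lusztig cohomology by averaging under $F$-conjugation is well known for reductive groups, see \cite{Lus15,GRV26,Ete26}. Sequences of Borel subgroups are used by Lusztig \cite{Lus90} and, for generic characters of positive depth, by Bezrukavnikov--Chan \cite{BC24}. Our reduction to rank one imitates the Gindikin--Karpelevich method. From \cite{IN24} we take the idea of applying Steinberg's cross-section to both $U$ and $\overline U$ (proof of Theorem 7.1 there) and the fixed point count (Proposition 6.1 there). We prove both below, and use no result of \cite{IN24} or of its successors.

\section{Notation and setup}

\subsection{Moy--Prasad quotients}\label{sec:groups}
All varieties are perfections of varieties over $\obF$. This does not affect \'etale sheaves \cite[Appendix A]{Zhu17}, and it makes the Frobenius $F$ invertible. Let $\Phi$ be the root system of $T$, and let $\Phi^+,\Phi^-$ be the roots in $U,\overline U$. As $T$ is elliptic, every $F$-orbit in $\Phi$ has sum zero. Hence it meets both $\Phi^+$ and $\Phi^-$.

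Fix a real number $r>0$. We write $\BG$ for the quotient of $\CG^+(\CO)$ by the Moy--Prasad subgroup of level $r$ at $\bx$ \cite{MP94}. It is a connected unipotent group defined over $\BF_q$. Put $\Gamma=\BG^F$ and $L(g)=g^{-1}F(g)$. Let $\BT$ and $\BU_\alpha$ ($\alpha\in\Phi$) be the subgroups of $\BG$ coming from $T$ and from the root subgroups.

The Moy--Prasad filtration induces a finite $F$-stable central series of $\BG$. Each graded piece is a vector group
\begin{equation}\label{eq:graded}
A=A_0\oplus\bigoplus_{\alpha\in\Phi}A_\alpha,\qquad F\colon A_\alpha\xrightarrow{\ \sim\ }A_{F\alpha},
\end{equation}
where $A_0$ and $A_\alpha$ are the graded pieces of $\BT$ and $\BU_\alpha$. Consequently the product map $\BT\times\prod_\alpha\BU_\alpha\to\BG$ is an isomorphism for any order of the factors.

The letters $P,Q,R$ denote positive systems in $\Phi$, and $\Psi$ denotes an intersection of positive systems. We have the subgroups $\BU_\Psi=\prod_{\alpha\in\Psi}\BU_\alpha$ and $\BB_\Psi=\BT\ltimes\BU_\Psi$. In subscripts we abbreviate $\Phi^\pm$ to $\pm$. Finally, put
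\[
\Delta=\Phi^-\cap F\Phi^+,\qquad Y_r=L^{-1}(\BU_\Delta),\qquad d=\dim\BU_\Delta.
\]
The variety $Y_r$ is finite \'etale over the affine space $\BU_\Delta$. It carries an action of $\Gamma\times\BT^F$, which commutes with $F^N$. It is \emph{maximal} over $\BF_{q^N}$ if $F^N$ acts on $H^i_c(Y_r,\cool)$ by $(-1)^iq^{iN/2}$ for all $i$.

\subsection{Coxeter pairs}\label{sec:Coxeter}
Write the action of $F$ on $\Phi$ as $c\sigma$, where $c$ lies in the Weyl group and $\sigma\Phi^+=\Phi^+$. Then $(T,U)$ is a \emph{Coxeter pair} if $c$ is a product of simple reflections, one from each $\sigma$-orbit. We need one classical fact about such pairs, see \cite[\S7]{Ste65} and \cite[\S7]{Spr74}: every $F$-orbit in $\Phi$ meets $\Delta$ exactly once, and all orbits have the same length if $F$ permutes the irreducible components of $\Phi$ transitively. In that case the common length is $N$, because $F^N\Delta=\Delta$. Thus the hypothesis in Theorem \ref{thm:intro}(2) gives
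\begin{equation}\label{eq:Coxeter}
\Phi=\Delta\sqcup F\Delta\sqcup\dots\sqcup F^{N-1}\Delta.
\end{equation}
This is used only in \S\ref{sec:sign}.

\subsection{Sheaves}\label{sec:sheaves}
Direct images are derived and with compact support. For $K,K'\in D^b_c(\BG,\cool)$ we denote by $KK'$ their \emph{convolution}, the direct image of $K\boxtimes K'$ under multiplication. It is associative and distributes over direct sums. By the K\"unneth formula, $(f_!\CF)(f'_!\CF')$ is the direct image of $\CF\boxtimes\CF'$ under $(x,x')\mapsto f(x)f'(x')$. Convolution with the skyscraper sheaf $\delta_g$ is translation by $g$. We write
\[
K\sim K'\quad\text{if}\quad K\cong K'[2n](n)\text{ for some }n\in\BZ.
\]
For example, $R\Gamma_c(H,\cool)\sim\cool$ for any connected unipotent group $H$.

Fix a character $\chi$ of $\BT^F$. Let $\tau\in\BT^F$ act on the source of $L\colon\BT\to\BT$ by $t\mapsto\tau^{-1}t$, and let $\CL$ be the $\chi$-part of $L_!\cool$. This local system has rank one, and it determines $\chi$ because $\BT$ is connected. For a morphism $b\colon X\to\BB_\Psi$, let $\CL(b)$ be its pullback along $X\to\BB_\Psi\to\BT$. It is multiplicative and $F$-invariant:
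\[
\CL(bb')\cong\CL(b)\otimes\CL(b'),\qquad\CL(F(b))\cong\CL(b).
\]
We will use that a non-trivial multiplicative local system on a connected group has no compactly supported cohomology \cite[Lemma 9.4]{Boy10}.

\subsection{Homology}\label{sec:homology}
We omit the coefficients $\cool$. Let $H_s(Y_r)$ be the dual of $H^s(Y_r)$, and put $H_s(Y)[\chi]=\varprojlim_rH_s(Y_r)[\chi]$. These are the groups of \cite[\S2.7]{IN24}. Poincar\'e duality gives a $\Gamma$-isomorphism
\begin{equation}\label{eq:duality}
H_s(Y_r)[\chi]\cong H_c^{2d-s}(Y_r)[\chi].
\end{equation}
If the endomorphism $F^N$ acts on the right side by a scalar $\mu$, then it acts on the left side by $q^{Nd}/\mu$.

\begin{lemma}\label{lem:transition}
For $r'>r$, the map $H_s(Y_{r'})\to H_s(Y_r)$ is surjective.
\end{lemma}
\begin{proof}
We may assume that the two levels differ by one graded piece $A$. It is central and connected, so by Lang's theorem $Y_{r'}\to Y_r$ is a torsor under the unipotent group $\{a\in A\colon L(a)\in\bigoplus_{\alpha\in\Delta}A_\alpha\}$. Pullback on cohomology is bijective for a torsor under a connected unipotent group, and injective for a torsor under a finite group.
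\end{proof}

\section{Steinberg's cross-section}

In the unipotent group $\BG$, the cross-section theorem of \cite{Ste65,HL12} is a matter of linear algebra, and it holds for every $U$.

\begin{lemma}\label{lem:section}
The map $(x,h)\mapsto xhF(x)^{-1}$ defines isomorphisms
\[
\BU_{\Phi^+\cap F\Phi^+}\times\BB_\Delta\cong\BB_{F\Phi^+}\qquad\text{and}\qquad\BU_{\Phi^-\cap F^{-1}\Phi^-}\times\BB_\Delta\cong\BB_-,
\]
which commute with the projections to $\BT$.
\end{lemma}
\begin{proof}
In both cases $x$ and $F(x)$ lie in the kernel of the projection of the target to $\BT$. Solving $xhF(x)^{-1}=z$ step by step along the central series, we are reduced to the map $(x,h)\mapsto z=x-F(x)+h$ on a graded piece \eqref{eq:graded}. On $A_0$ this is the identity.

No $F$-orbit lies in a positive system. So the positive system of the target is a disjoint union of maximal strings $\beta,F\beta,\dots,F^n\beta$, and the map respects this decomposition. Index the components along a string by $0,\dots,n$. In the first case the string meets $\Delta$ in its last root, and in the second case in its first root. In both cases $x$ has components $x_0,\dots,x_{n-1}$. Putting $x_{-1}=x_n=0$, we have
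\[
z_i=x_i-F(x_{i-1})+h_i\qquad(0\leq i\leq n),
\]
where only $h_n$, resp.\ only $h_0$, can be non-zero. This system is triangular. It has a unique solution, found for increasing $i$ in the first case and for decreasing $i$ in the second.
\end{proof}

\section{Convolution of Borel subgroups}\label{sec:Borel}

Let $e_\Psi$ be the pullback of $\CL$ to $\BB_\Psi$, and let $\one_\Psi$ be the constant sheaf on $\BU_\Psi$. We extend both by zero to $\BG$. Thus $e_\Psi\cong e_\varnothing\one_\Psi\cong\one_\Psi e_\varnothing$. If $\Psi\subseteq P$, the substitution $(b,b')\mapsto(bb',b')$ on $\BB_P\times\BB_\Psi$ and its analogues give
\begin{equation}\label{eq:absorb}
e_Pe_\Psi\sim e_\Psi e_P\sim e_P\one_\Psi\sim\one_\Psi e_P\sim e_P.
\end{equation}
Put $E=e_+e_-$, and let $\pr\colon\BG=\BU_+\BT\BU_-\to\BT$ be the projection.

\begin{lemma}\label{lem:relations}
The following hold.
\begin{itemize}
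\item[(1)] We have $E\sim\one_+e_-\cong\pr^*\CL$, and $e_+\delta_ge_-\cong E$ for all $g\in\BG$.
\item[(2)] If $R\subseteq P\cup Q$, then $e_Pe_Re_Q\sim e_Pe_Q$. If $Q=-P$, this applies to every $R$.
\item[(3)] If $P\sm Q$ consists of one root, then $e_Pe_Qe_Pe_Q\sim e_Pe_Q$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The first claim follows from \eqref{eq:absorb}. For the second, write $g=bb'$ with $b\in\BB_+$ and $b'\in\BB_-$, and use $e_+\delta_b\cong e_+$ and $\delta_{b'}e_-\cong e_-$.

(2) We have $e_R\cong e_{R\cap P}\one_{R\sm P}$ and $R\sm P\subseteq Q$. Now apply \eqref{eq:absorb}.

(3) Let $P\sm Q=\{\alpha\}$. Then $e_Q\cong e_{P\cap Q}\one_{-\alpha}$ and $e_P\cong\one_\alpha e_{P\cap Q}$, so that $e_Pe_Qe_Pe_Q\sim e_P\one_{-\alpha}\one_\alpha e_Q$. Choose parametrizations $u_{\pm\alpha}$ of the root subgroups, coming from a homomorphism $\SL_2\to G_{\breve k}$, such that $\BU_\alpha$ is the image of $u_\alpha(\CO)$. Then $\BU_{-\alpha}$ is the image of $u_{-\alpha}(\varpi^m\CO)$, where $\varpi$ is a uniformizer of $k$. Here $m=2$ if an affine root with gradient $\alpha$ vanishes at $\bx$, and $m=1$ otherwise. For $x\in\CO$ and $y\in\varpi^m\CO$ we have
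\[
u_{-\alpha}(y)\,u_\alpha(x)=u_\alpha\Big(\frac{x}{1+xy}\Big)\,\alpha^\vee(1+xy)^{-1}\,u_{-\alpha}\Big(\frac{y}{1+xy}\Big).
\]
The first two factors on the right lie in $\BB_P$, and the last lies in $\BB_Q$. Absorbing them into the variables of $e_P$ and $e_Q$, we get
\[
e_P\one_{-\alpha}\one_\alpha e_Q\cong e_Pe_Q\otimes R\Gamma_c\big(\BU_\alpha\times\BU_{-\alpha},\CL(\alpha^\vee(1+xy))\big).
\]
Let $n_\alpha\geq0$ be minimal such that $(\alpha^\vee)^*\CL$ is trivial on $1+\varpi^{m+n_\alpha}\CO$. Here and below, such groups are taken modulo $\varpi^{\lceil r\rceil}$. Let $Z\subseteq\BU_\alpha$ be the image of $u_\alpha(\varpi^{n_\alpha}\CO)$, a closed affine space of codimension $n_\alpha$. For fixed $x$, the map $y\mapsto1+xy$ is a fibration in affine spaces over the group $1+x\varpi^m\CO$. If $x\notin Z$, then $(\alpha^\vee)^*\CL$ is non-trivial on this group, so the fiber over $x$ has no cohomology. On $Z\times\BU_{-\alpha}$ the sheaf is constant. Hence the last tensor factor is $R\Gamma_c(Z\times\BU_{-\alpha},\cool)\sim\cool$.
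\end{proof}

\begin{proposition}\label{prop:words}
For all positive systems $Q,R$ we have $Ee_Qe_R\sim Ee_R$.
\end{proposition}
\begin{proof}
We use induction on $\#(Q\sm R)$. The case $Q=R$ is \eqref{eq:absorb}.

Suppose that $Q\sm R=\{\alpha\}$. If $\alpha\in\Phi^-$, then $Q\subseteq\Phi^-\cup R$, and Lemma \ref{lem:relations}(2) gives the claim. If $\alpha\in\Phi^+$, then $R\subseteq\Phi^-\cup Q$, and the same lemma gives $Ee_Q\sim Ee_Re_Q$. Applying it three more times, we find
\[
Ee_R\sim e_+e_{-R}e_-e_R\sim e_+e_{-R}e_R\sim Ke_Qe_R,\qquad\text{where }K=e_+e_{-R}.
\]
Now Lemma \ref{lem:relations}(3) shows that
\[
Ee_Qe_R\sim Ee_Re_Qe_R\sim Ke_Qe_Re_Qe_R\sim Ke_Qe_R\sim Ee_R.
\]

In general, pick a simple root $\alpha$ of $Q$ which is not in $R$, and put $Q'=s_\alpha Q$. Then $Q'\subseteq Q\cup R$, $Q\sm Q'=\{\alpha\}$ and $\#(Q'\sm R)<\#(Q\sm R)$. Thus $Ee_Qe_R\sim Ee_Qe_{Q'}e_R\sim Ee_{Q'}e_R\sim Ee_R$.
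\end{proof}

\section{Concentration and irreducibility}

\subsection{Main result}
The finite level version of parts (1) and (3) of Theorem \ref{thm:intro} reads as follows.

\begin{theorem}\label{thm:main}
The $\Gamma$-representation $\bigoplus_iH^i_c(Y_r)[\chi]$ is irreducible. In particular, it lies in one degree. Its isomorphism class determines $\chi$.
\end{theorem}

The proof is given in \S\ref{sec:proof_main}.

\subsection{Representations as local systems}
The map $\lambda\colon\BG\to\BG$, $z\mapsto zF(z)^{-1}$, is a torsor under right multiplication by $\Gamma$. So a representation $V$ of $\Gamma$ defines a local system $\CE_V=(\lambda_!\cool\otimes V)^\Gamma$ of rank $\dim V$. Since $\lambda(gz)=g\lambda(z)F(g)^{-1}$, it is equivariant under $F$-conjugation. Both $\CE_V$ and its equivariant structure are defined over $\BF_q$.

\begin{lemma}\label{lem:EV}
Let $V\neq0$ and $\CE=\CE_V$.
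\begin{itemize}
\item[(1)] For every complex $K$ we have $K\CE\cong\CE(F_!K)$. In particular, $e_P\CE\cong\CE e_{FP}$ and $\delta_g\CE\cong\CE\delta_{F(g)}$.
\item[(2)] No convolution power of $\CE$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), write $xg=g'F(x)$ with $g'=xgF(x)^{-1}$, and use equivariance. For (2), let $\theta$ be the trace of Frobenius function of $\CE$ on $\Gamma=\BG(\BF_q)$. By equivariance it is a class function, and $\theta(1)=\dim V\neq0$. The center of $\cool[\Gamma]$ is a product of fields, so no convolution power of $\theta$ is zero. By Grothendieck's trace formula, these powers are the trace functions of the powers of $\CE$.
\end{proof}

Let $\CM_\Psi$ be the direct image of $\CL(h)$ under
\[
a\colon\BG\times\BB_\Psi\to\BG,\qquad(g,h)\mapsto ghF(g)^{-1},
\]
and put $\CM=\CM_\Delta$.

\begin{lemma}\label{lem:M}
Let $V_i=H^i_c(Y_r)[\chi]$. Then
\[
\CM\sim\bigoplus_i\CE_{V_i}[-i]\qquad\text{and}\qquad\CM\sim\CM_+\sim\CM_-.
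\]
\end{lemma}
\begin{proof}
Consider the map
\[
\varphi\colon\BG\times Y_r\times\BT\to\BG\times\BB_\Delta,\qquad(z,y,t)\mapsto(zyt,L(yt)).
\]
A point over $(g,h)$ amounts to a Lang preimage $yt\in\BG$ of $h$ together with a Lang preimage $t\in\BT$ of the torus part of $h$. So $\varphi$ is a $\Gamma\times\BT^F$-torsor, on which $(\gamma,\tau)$ acts by $(z,y,t)\mapsto(z\gamma^{-1},\gamma y\tau,\tau^{-1}t)$, and the $(1\boxtimes\chi)$-part of $\varphi_!\cool$ is $\CL(h)$. Moreover, $a\varphi(z,y,t)=\lambda(z)$. Hence $\CM$ is the $(1\boxtimes\chi)$-part of
\[
\lambda_!\cool\otimes R\Gamma_c(Y_r)\otimes R\Gamma_c(\BT).
\]
Translations act trivially on $R\Gamma_c(\BT)\sim\cool$, and a complex of representations of a finite group is the sum of its shifted cohomology groups. This proves the first claim.

By Lemma \ref{lem:section} and the substitution $g\mapsto gx$, we have $\CM_{F\Phi^+}\sim\CM\sim\CM_-$. Finally, $(g,h)\mapsto(gh,F(h))$ is an isomorphism $\BG\times\BB_+\to\BG\times\BB_{F\Phi^+}$ which commutes with $a$. So $\CM_+\cong\CM_{F\Phi^+}$.
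\end{proof}

\subsection{Averaging on both sides}

\begin{proposition}\label{prop:rank_one}
We have $\one_+\CM\one_-\sim\pr^*\CL$.
\end{proposition}
\begin{proof}
In the definition of $\CM_-$ write $g=ub$ with $u\in\BU_+$ and $b\in\BB_-$. Then $\one_+\CM_-$ is the direct image of $\CL(h)$ under
\[
\BU_+\times\BU_+\times\BB_-\times\BB_-\to\BG,\qquad(v,u,b,h)\mapsto(vu)\cdot(bh)\cdot F(b)^{-1}\cdot F(u)^{-1}.
\]
The four factors on the right identify the source with $\BU_+\times\BB_-\times\BB_{F\Phi^-}\times\BU_{F\Phi^+}$, and $\CL(h)\cong\CL(bh)\otimes\CL(F(b)^{-1})$. Therefore
\begin{equation}\label{eq:left}
\one_+\CM\sim\one_+e_-e_{F\Phi^-}\one_{F\Phi^+}\sim Ee_{F\Phi^-}e_{F\Phi^+}.
\end{equation}
By \eqref{eq:absorb}, two applications of Proposition \ref{prop:words}, and Lemma \ref{lem:relations}(1),
\[
\one_+\CM\one_-\sim Ee_{F\Phi^-}e_{F\Phi^+}e_-\sim Ee_{F\Phi^+}e_-\sim Ee_-\sim E\sim\pr^*\CL.\qedhere
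\]
\end{proof}

\begin{proposition}\label{prop:nonzero}
Let $V\neq0$ be a subrepresentation of some $H^i_c(Y_r)[\chi]$, and put $\CE=\CE_V$. Then $\one_+\CE\one_-\neq0$.
\end{proposition}
\begin{proof}
Assume the contrary. Then $e_+\CE e_-\cong e_\varnothing\one_+\CE\one_-e_\varnothing=0$. Lemmas \ref{lem:relations}(2) and \ref{lem:EV}(1) give
\[
E\CE\sim e_+e_{F^{-1}\Phi^-}e_-\CE\cong(e_+\CE e_-)e_{F\Phi^-}=0.
\]
By definition, $\CM_+\CM_-\CE$ is the direct image, under the last projection, of a complex on $(\BG\times\BG)\times\BG$ whose restriction to $\{(g,g')\}\times\BG$ is
\[
\delta_g\,e_+\,\delta_{F(g)^{-1}g'}\,e_-\,\delta_{F(g')^{-1}}\,\CE\cong\delta_g\,E\CE\,\delta_{F^2(g')^{-1}}=0.
\]
Here we used proper base change and Lemmas \ref{lem:relations}(1) and \ref{lem:EV}(1). Hence $\CM_+\CM_-\CE=0$. By Lemma \ref{lem:M}, both $\CM_+$ and $\CM_-$ have a shift of $\CE$ as a direct summand. So $\CE\CE\CE=0$, which contradicts Lemma \ref{lem:EV}(2).
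\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}
Decompose each $H^i_c(Y_r)[\chi]$ into irreducible representations. Let $W_1,\dots,W_n$ be all the summands, listed with multiplicity, and let $i_1,\dots,i_n$ be their degrees. By Lemma \ref{lem:M} and Proposition \ref{prop:rank_one},
\[
\pr^*\CL\sim\bigoplus_{j=1}^n\one_+\CE_{W_j}\one_-[-i_j].
\]
The left side is a local system of rank one on a connected variety, so it is non-zero and indecomposable. By Proposition \ref{prop:nonzero}, no term on the right is zero. Hence $n=1$. Moreover, the restriction of $\one_+\CE_{W_1}\one_-$ to $\BT$ is a shift of $\CL$. As $\one_\pm$ do not depend on $\chi$, the representation $W_1$ determines $\CL$, and hence $\chi$.\qed

\section{Traces}

Let $i$ be the degree in which $V=H^i_c(Y_r)[\chi]$ is non-zero. By Theorem \ref{thm:main} and Schur's lemma, $F^N$ acts on $V$ by a scalar $\mu$.

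\subsection{Purity}
Recall that a complex over a finite field has weights $\leq w$ if its $j$th cohomology sheaf is mixed of weights $\leq w+j$ for all $j$. By Deligne's theorem \cite[3.3.1, 6.2.3]{Del80}, direct images with compact support preserve this property. So does the operation $[2n](n)$.

\begin{proposition}\label{prop:pure}
All complex absolute values of $\mu$ are equal to $q^{iN/2}$.
\end{proposition}
\begin{proof}
By Deligne's theorem they are equal to $q^{wN/2}$ for some integer $w\leq i$. The changes of variables which led to Proposition \ref{prop:rank_one}, and the computation in Lemma \ref{lem:relations}(3), are defined over a finite extension of $\BF_{q^N}$. So that proposition holds over such a field. The proof of Lemma \ref{lem:M} gives $\CM\sim\CE_V[-i]$ over $\BF_{q^N}$, with the Frobenius of $\CE_V$ multiplied by $\mu$. As $\CE_V$ has finite monodromy, $\CM$ has weights $\leq w-i$. Hence so does $\one_+\CM\one_-\sim\pr^*\CL$. But the stalks of $\pr^*\CL$ have weight $0$, so $w\geq i$.
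\end{proof}

\subsection{The sign}\label{sec:sign}
The composite of $F^N$ with the action of any $t\in\BT^F$ is again a Frobenius map of $Y_r$. So the trace formula gives, as in \cite[\S3]{DL76},
\begin{equation}\label{eq:trace}
(-1)^i\mu\dim V=\frac1{\#\BT^F}\sum_{t\in\BT^F}\chi(t)^{-1}\,\#\{y\in Y_r\colon F^N(y)=yt\}.
\end{equation}

\begin{proposition}\label{prop:sign}
If \eqref{eq:Coxeter} holds, then $\mu=(-1)^iq^{iN/2}$ and $\dim V=q^{(2d-i)N/2}$.
\end{proposition}
\begin{proof}
Suppose that $F^N(y)=yt$, and put $u=L(y)\in\BU_\Delta$. Then
\[
uF(u)\cdots F^{N-1}(u)=y^{-1}F^N(y)=t.
\]
If $u\neq1$, let $\bar u\neq0$ be its leading term in a graded piece $A$. It lies in $\bigoplus_{\alpha\in\Delta}A_\alpha$, and $\bar u+F(\bar u)+\dots+F^{N-1}(\bar u)\in A_0$. This is impossible, since the sets $F^j\Delta$ for $0\leq j<N$ are disjoint. So $u=t=1$, that is, $y\in\Gamma$. Now \eqref{eq:trace} and \eqref{eq:Coxeter} give
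\[
(-1)^i\mu\dim V=\#\Gamma/\#\BT^F=q^{\dim\BG-\dim\BT}=q^{Nd}.
\]
Thus $(-1)^i\mu$ is a positive rational number, and Proposition \ref{prop:pure} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro} and Corollary \ref{cor:dim}]
Let $r$ be so large that $\chi$ factors through $\BT^F$. For $r'>r$ the graded map $H_*(Y_{r'})[\chi]\to H_*(Y_r)[\chi]$ is surjective by Lemma \ref{lem:transition}. Both sides are irreducible by Theorem \ref{thm:main} and \eqref{eq:duality}, so it is bijective. Hence $H_*(Y)[\chi]=H_*(Y_r)[\chi]$. Parts (1) and (3) now follow from Theorem \ref{thm:main}, with $s_\chi=2d-i$. This integer is non-negative because it is the degree of a non-zero homology group. The scalar in (2) is $q^{Nd}/\mu$. So (2) and the corollary follow from Propositions \ref{prop:pure} and \ref{prop:sign}, which hold for every $r$ and every character of $\BT^F$.
\end{proof}

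\section{Complements}

Nothing in this section is needed for Theorem \ref{thm:intro}.

\subsection{The cohomological degree}
For $\alpha\in\Phi$, let $r_\alpha\geq0$ be the least integer such that $(\alpha^\vee)^*\CL$ is trivial on $1+\varpi^{r_\alpha+1}\CO$. The integer $n_\alpha=n_{-\alpha}$ from the proof of Lemma \ref{lem:relations}(3) is then the number of affine roots $f$ with gradient $\alpha$ and $0<f(\bx)<r_\alpha$. The next formula extends the one in \cite[\S5.8]{IN24}.

\begin{proposition}\label{prop:degree}
We have $s_\chi=\sum_{\alpha\in\Delta}n_\alpha$.
\end{proposition}
\begin{proof}
Call the sum $n$. We ignore Tate twists, and write $\approx$ for an isomorphism up to a shift which does not depend on the character $\chi$ of $\BT^F$. The relations in \eqref{eq:absorb}, \eqref{eq:left} and Lemmas \ref{lem:relations}(1),(2) and \ref{lem:M} are of this kind, while Lemma \ref{lem:relations}(3) reads $e_Pe_Qe_Pe_Q\approx e_Pe_Q[2n_\alpha]$. The proof of Proposition \ref{prop:words} uses this last relation once for each $\alpha\in\Phi^+\cap(Q\sm R)$. As $\Phi^+\cap F\Phi^-=-\Delta$, we get
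\[
e_+\CM e_+\approx Ee_{F\Phi^-}e_{F\Phi^+}e_+\approx Ee_{F\Phi^+}e_+[2n]\approx Ee_+[2n].
\]
The stalks of $KK'$ and $K'K$ at $1$ are always isomorphic. Hence $(e_+\CM)_1\approx E_1[2n]\approx\cool[2n]$.

Let $\CM',V'$ be the analogues of $\CM,V$ for $\chi^{-1}$. Then $\CM\approx\CE_V[s_\chi]$ and $\CM'_+\approx\CE_{V'}[s_{\chi^{-1}}]$. The equivariance of $\CE_V$ and the projection formula give
\begin{align*}
(e_+\CM)_1&\cong R\Gamma_c(\BB_+,\CL(h)^{-1}\otimes\CM)\\
&\approx R\Gamma_c(\BG,\CM'_+\otimes\CM)\approx(V'\otimes V)^\Gamma[s_\chi+s_{\chi^{-1}}].
\end{align*}
Thus $V'$ is dual to $V$, and $s_\chi+s_{\chi^{-1}}-2n$ does not depend on $\chi$. For $\chi=1$ it is zero, since $H_0(Y_r)[1]\neq0$. Finally, the right sides of \eqref{eq:trace} for $\chi$ and $\chi^{-1}$ are complex conjugate, and $\dim V=\dim V'$. So $s_\chi=s_{\chi^{-1}}$ by Proposition \ref{prop:pure}.
\end{proof}

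\subsection{Coxeter pairs with orbits of different lengths}
Let $(T,U)$ be any Coxeter pair. Write the simply connected cover of the derived group of $G$ as a product $G_{\rm sc}=\prod_jG_j$ of almost $k$-simple groups. Each $G_j$ inherits a Coxeter pair, whose orbits have a common length $N_j$ dividing $N$, and a character $\chi_j$ obtained from $\chi$ by pullback. Put $s_j=s_{\chi_j}$.

\begin{proposition}\label{prop:product}
We have $s_\chi=\sum_js_j$, and $F^N$ acts on $H_{s_\chi}(Y)[\chi]$ by the scalar $(-1)^{\sum_js_jN/N_j}q^{s_\chi N/2}$.
\end{proposition}
\begin{proof}
By Lang's theorem, $Y_r$ is a $\BT^F$-torsor over $\{g\BT\in\BG/\BT\colon L(g)\in\BB_\Delta\}$. The map $\BG_{\rm sc}\to\BG$ is an isomorphism on each root subgroup, so it identifies this base with its analogue for $G_{\rm sc}$. The map of torsors is equivariant for $\BT_{\rm sc}^F\to\BT^F$. So the local systems on the base attached to $\chi$ and to $\boxtimes_j\chi_j$ agree over $\BF_{q^N}$. Now apply the K\"unneth formula, and Theorem \ref{thm:intro}(2) for each $G_j$.
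\end{proof}

\begin{example}\label{ex:sign}
For $G=\SL_2\times\SL_4$ we have $N_1=2$ and $N=N_2=4$. Let $\chi_1$ have depth $2$ and let $\chi_2=1$. Then $s_\chi=s_1=1$ by Proposition \ref{prop:degree}, and $F^4$ acts by $(-q)^2=+q^2$. So the condition on orbit lengths cannot be dropped from the formula in Theorem \ref{thm:intro}(2).
\end{example}

\begin{thebibliography}{GRV26}

\bibitem[BC24]{BC24} R. Bezrukavnikov and C. Chan, \emph{Generic character sheaves on parahoric subgroups}, arXiv:2401.07189.

\bibitem[Boy10]{Boy10} M. Boyarchenko, \emph{Characters of unipotent groups over finite fields}, Selecta Math. \textbf{16} (2010), 857--933.

\bibitem[Boy12]{Boy12} M. Boyarchenko, \emph{Deligne--Lusztig constructions for unipotent and $p$-adic groups}, arXiv:1207.5876.

\bibitem[BD14]{BD14} M. Boyarchenko and V. Drinfeld, \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math. \textbf{20} (2014), 125--235.

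\bibitem[BW16]{BW16} M. Boyarchenko and J. Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $GL(n)$}, J. Amer. Math. Soc. \textbf{29} (2016), 177--236.

\bibitem[Cha20]{Cha20} C. Chan, \emph{The cohomology of semi-infinite Deligne--Lusztig varieties}, J. Reine Angew. Math. \textbf{768} (2020), 93--147.

\bibitem[CI21]{CI21} C. Chan and A. B. Ivanov, \emph{The Drinfeld stratification for $\GL_n$}, Selecta Math. \textbf{27} (2021).

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DL76]{DL76} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[Ete26]{Ete26} A. Eteve, \emph{On the Brou\'e--Digne--Michel conjectures: disjointness of the cohomology groups}, arXiv:2611.16017.

\bibitem[GRV26]{GRV26} D. Gaitsgory, N. Rozenblyum and Y. Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne--Lusztig theory}, arXiv:2603.26957.

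\bibitem[HL12]{HL12} X. He and G. Lusztig, \emph{A generalization of Steinberg's cross section}, J. Amer. Math. Soc. \textbf{25} (2012), 739--757.

\bibitem[IN24]{IN24} A. B. Ivanov and S. Nie, \emph{The cohomology of $p$-adic Deligne--Lusztig schemes of Coxeter type}, arXiv:2402.09017.

\bibitem[IN25]{IN25} A. B. Ivanov and S. Nie, \emph{Convex elements and cohomology of deep level Deligne--Lusztig varieties}, arXiv:2503.13412.

\bibitem[LNY26]{LNY26} B. Liu, S. Nie and Z. Yu, \emph{Deep level Deligne--Lusztig representations of convex type}, arXiv:2611.39676.

\bibitem[Lus90]{Lus90} G. Lusztig, \emph{Green functions and character sheaves}, Ann. of Math. \textbf{131} (1990), 355--408.

\bibitem[Lus15]{Lus15} G. Lusztig, \emph{Unipotent representations as a categorical centre}, Represent. Theory \textbf{19} (2015), 211--235.

\bibitem[MP94]{MP94} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

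\bibitem[Spr74]{Spr74} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Ste65]{Ste65} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[Tak26]{Tak26} Y. Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\bibitem[Zhu17]{Zhu17} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
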